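\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dgm}{Dgm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Persistence diagrams for crackle at all scales]{Limiting Persistence Diagrams for Topological Crackle at All Scales}
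\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the \v{C}ech persistence diagram of a sample with unbounded support, viewed as a random closed set. For regularly varying densities, with no symmetry assumption, we find every limit of the diagram of the points outside a ball, for all choices of the ball and of the scale. In the sparse case the limit is a cone together with a Poisson cluster process. The latter is a Poisson process for loops, but not in general. For light tails, including all nondegenerate Gaussian laws, we find the limit of the diagram of the whole sample at every scale. At the critical scale it is a deterministic shape given by a variational problem. As a consequence, the longest lifespan of a loop among $n$ standard Gaussian points in $\R^d$ is asymptotic in probability to $\frac{d-1}{8+2\sqrt3}\,\frac{\log\log n}{\sqrt{2\log n}}$.
\end{abstract}

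\maketitle

\section{Introduction}

Place a ball of radius $r$ around each point of a data set and let $r$ grow. Holes of various dimensions open and close in the union of the balls, and the $k$th persistence diagram records the birth and death radii of the $k$-dimensional ones. To interpret such a diagram, one needs to know what it looks like when the data are pure noise.

For stationary point processes, Hiraoka, Shirai and Trinh \cite{HST} proved a law of large numbers for the diagram and described the support of the limit. Owada \cite{O22} treated the sparse regime, where the leading contribution comes from clusters of $k+2$ points. Long-lived cycles are studied in \cite{BKS,CH,HLO}, and Bobrowski and Skraba \cite{BS} recently found the sharp asymptotics of the largest death-to-birth ratio, also for Gaussian samples.

When the noise has unbounded support, cycles can form far from the bulk of the sample. This phenomenon, called \emph{topological crackle}, was identified in \cite{ABW} and developed in \cite{OA}. The work closest to ours is that of Owada and Bobrowski \cite{OB}, who proposed to treat the diagram as a random closed set. They take a spherically symmetric density $f$, a cut-off radius $R$ and a scale $M$. They split the sample into its components at radius $M$ and superpose the diagrams of the components lying beyond $R$. For regularly varying $f$ their hypothesis is
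\begin{equation}\label{e:OB}
R\to\infty,\qquad M/R\to0,\qquad n^pM^{d(p-1)}R^df(R)^p\to1
\end{equation}
for an integer $p\ge k+2$, and they describe the limit as a triangle together with a Poisson process. They also treat the rates between two consecutive values of $p$, and lighter tails for which $f$ changes by a bounded factor over a distance $M$. Gaussian samples, which do not crackle at a fixed radius \cite{ABW}, are excluded when $M$ is constant.

In this paper we work with the actual persistence diagram, without splitting the sample into components. Our first result classifies its limits for all sequences $R\ge0$ and $M>0$ when $f$ is regularly varying, with no symmetry assumption. Under \eqref{e:OB} the random part of the limit is a Poisson \emph{cluster} process. We prove that it is Poisson for $k=1$, for $p=k+2$, and for $k=d-1$ with $p$ large, and that it is not Poisson for $3\le k\le d-2$ and $p=k+3$. The description in \cite{OB} therefore needs a correction; see Remark \ref{r:OB}.

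For light tails we extend the corresponding theorem of \cite{OB}, and then find the limit for the whole sample at every scale. Here a new kind of limit appears. At a critical scale, the sample looks locally like a half-space with a few points above it, and the heights of these points add up to at most one. The diagram converges to the set of all pairs that such configurations can produce. In degree zero this scale is known from the longest edge of the minimal spanning tree \cite{Pen,HR}. Sufficient conditions for the union of balls to be contractible were given in \cite{OA,dK}. We obtain the sharp threshold, together with the first-order asymptotics of the longest lifespan. For loops we compute the constant.

Section \ref{s:prelim} fixes terminology. Section \ref{s:RV} states the results for regularly varying tails, and Section \ref{s:light} those for light tails. All proofs are in Section \ref{s:proofs}.

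\section{Preliminaries}\label{s:prelim}

Throughout, $1\le k\le d-1$ are fixed, and homology has coefficients in a fixed field.

\subsection{Geometric complexes}
Write $B(z;r)$ for a closed Euclidean ball, and $X^r=\{z:\dist(z,X)\le r\}$ for $X\subset\R^d$. We consider sets $X$ that are compact or of the form $C\cup\Y$, where $C$ is closed, convex and possibly empty, and $\Y$ is finite. In the second case $X^r$ is covered by the convex sets $C^r$ and $B(v;r)$, $v\in\Y$. By the nerve theorem, $X^r$ is homotopy equivalent to the nerve of this cover, compatibly with the inclusions in $r$ \cite{BKRR}. For $C=\emptyset$ the nerve is the \emph{\v{C}ech complex}. A simplex $\sigma$ enters it at the radius $\rad(\sigma)$ of its smallest enclosing ball.

Join two points of $\Y$ when their distance is at most $2T$. The components of this graph are the \emph{$T$-clusters} of $\Y$, and $\Y$ is \emph{$T$-connected} if there is only one.

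\subsection{Persistent homology}
Let $\Delta=\{(x,y):0\le x\le y\}$, with the maximum norm. Let $\Delta_0$ be its diagonal and $\Delta^T=\Delta\cap\{y\le T\}$. We write $\Dgm(X)$ for the set of birth-death pairs of $(H_k(X^r))_{r\ge0}$, \emph{together with $\Delta_0$}. The stability theorem \cite{CEH,CSGO} gives, for the Hausdorff distance $d_H$,
\begin{equation}\label{e:stab}
d_H\big(\Dgm(X),\Dgm(X')\big)\le d_H(X,X').
\end{equation}
Likewise, if the entry times in two filtrations of a finite complex differ by at most $\eps$, their diagrams are within distance $\eps$.

Up to radius $T$, the nerves belonging to different $T$-clusters share at most the vertex $C$. Since $k\ge1$, homology splits as a direct sum, and so
\begin{equation}\label{e:local}
\Dgm(C\cup\X)\cap\Delta^T=\bigcup_{\Y\text{ a $T$-cluster of }\X}\Dgm(C\cup\Y)\cap\Delta^T .
\end{equation}

As in \cite{OB}, let $\pi_{k,m}$ be the supremum of $y/x$ over the pairs generated by at most $m$ points of $\R^d$, and put
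\[
\Delta_{k,m}=\{(x,y)\in\Delta:y\le\pi_{k,m}x\}.
\]
Here $\pi_{k,m}=1$ for $m\le k+1$. An $x$-cluster of at most $m$ points spans a simplex at radius $2mx$, so $\pi_{k,m}\le2m$. Applying \eqref{e:stab} to fine nets of a $k$-sphere shows that $\pi_{k,m}\to\infty$ as $m\to\infty$; see \cite{BKS,BS} for the rate.

\subsection{Fell topology}
Let $\F(\Delta)$ be the space of closed subsets of $\Delta$ with the Fell topology. It is compact and metrizable, and for nonempty sets $F_n\to F$ means that $\dist(\cdot,F_n)\to\dist(\cdot,F)$ locally uniformly \cite{Mol}. Our sets contain the origin, so on a bounded region $\dist(\cdot,F)$ depends only on $F\cap\Delta^T$ for some fixed $T$. Convergence in $d_H$ implies Fell convergence. We write $\Rightarrow$ for weak convergence, which for random sets is taken in $\F(\Delta)$.

\section{Main results -- Regularly varying tail case}\label{s:RV}

\subsection{Definitions}
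Let $\Pn$ be a Poisson process on $\R^d$ with intensity $nf$, where $f$ is a probability density. Let $R=R(n)\ge0$ and $M=M(n)>0$ be arbitrary sequences, and let $L_R=\{z:\|z\|\ge R\}$. We study
\[
D_n=M^{-1}\Dgm(\Pn\cap L_R).
\]
The choice $R=0$ gives the whole sample.

\begin{definition}\label{d:RV}
A bounded density $f$ is \emph{regularly varying} if
\[
f(rz)/V(r)\to\varphi(z),\qquad r\to\infty,
\]
locally uniformly in $z\ne0$. Here $V$ is positive and continuous on $[1,\infty)$ and regularly varying with index $-\alpha<-d$, and $\varphi$ is continuous and not identically zero.
\end{definition}

The function $\varphi$ may vanish in some directions. Boundedness of $f$ plays no role when $R\to\infty$. Choose $\rho_n\to\infty$ with $n\rho_n^dV(\rho_n)\to1$; this is the order of the largest observation. Put
\[
\lambda_n=nM^dV(R\vee1),\qquad \tau_m(n)=n^mM^{d(m-1)}\int_{L_R}f(z)^m\,dz .
\]

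\begin{definition}
The pair $(R,M)$ has \emph{type $(p,\tau)$}, where $p\ge k+2$ and $0\le\tau<\infty$, if $\tau_p(n)\to\tau$ and $\tau_m(n)\to\infty$ for $k+2\le m<p$. It has \emph{type $\infty$} if $\tau_m(n)\to\infty$ for all $m\ge k+2$.
\end{definition}

Two kinds of random limits occur. For a bounded measurable $w\ge0$ on $(\R^d)^{p-1}$, let $\eta$ be a Poisson process on that space with intensity $w/p!$, and define
\begin{equation}\label{e:Xi}
\Xi_p(w)=\Delta_{k,p-1}\cup\bigcup_{\bv\in\eta}\Dgm(\{0,v_1,\dots,v_{p-1}\}).
\end{equation}
By \eqref{e:local}, only the finitely many $T$-connected configurations contribute to $\Delta^T\setminus\Delta_{k,p-1}$. Hence $\Xi_p(w)$ is closed. Next, for $0<u<\infty$ let $Z_u$ be a Poisson process with intensity $\varphi$ on $L_u$. Let $Z_0$ be a Poisson process with intensity $\varphi$ on $\R^d\setminus\{0\}$ with the origin added, and let $Z_\infty=\emptyset$. These sets are almost surely compact.

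\subsection{Weak convergence}

\begin{theorem}\label{t:RV}
Let $f$ be regularly varying.
\begin{enumerate}
\item[(i)] Suppose that $M/\rho_n\to0$ and $\lambda_n\to0$. Then $D_n\Rightarrow\Xi_p(\tau)$ for type $(p,\tau)$, and $D_n\Rightarrow\Delta$ for type $\infty$.
\item[(ii)] If $M/\rho_n\to0$ and $\liminf\lambda_n>0$, then $D_n\Rightarrow\Delta$.
\item[(iii)] If $M/\rho_n\to s\in(0,\infty]$ and $R/\rho_n\to u\in[0,\infty]$, then $D_n\Rightarrow s^{-1}\Dgm(Z_u)$, also with respect to $d_H$. For $s=\infty$ the limit is $\Delta_0$.
\end{enumerate}
\end{theorem}

Every subsequence of any $(R,M)$ has a further subsequence covered by one of these statements, so the list of limits is complete. For spherically symmetric $f$, condition \eqref{e:OB} falls under (i), with type $(p,\tau)$ and $\tau=s_{d-1}/(\alpha p-d)$. Here $s_{d-1}$ is the area of the unit sphere.

In (i), clusters of fewer than $p$ points are so numerous that their pairs fill the cone $\Delta_{k,p-1}$. Clusters of $p$ points form a Poisson process, and larger ones are absent. One cluster may produce several pairs, however. Whether the pairs outside the cone form a Poisson process is thus a question of geometry.

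\begin{theorem}\label{t:geom}
Let $w$ be bounded and positive, and put $\Pi=\Xi_p(w)\setminus\Delta_{k,p-1}$.
\begin{enumerate}
\item[(a)] We have $\pi_{1,m}=1/\sin(\pi/m)$ for $m\ge3$, and $\pi_{k,k+2}=(k+1)/\sqrt{k(k+2)}$.
\item[(b)] The set $\Pi$ is a Poisson process if $p=k+2$, if $k=1$, or if $k=d-1$ and $\pi_{k,p-1}\ge\sqrt2$.
\item[(c)] Let $3\le k\le d-2$ and $p=k+3$. There are disjoint open sets $U_1,U_2$ for which the events $\{\Pi\cap U_i=\emptyset\}$ are dependent. In particular, $\Pi$ is not a Poisson process.
\end{enumerate}
\end{theorem}

The value of $\pi_{1,3}$ appears in \cite{GHO}. A uniqueness property related to (b), for lifetimes close to the largest possible one, is a hypothesis in \cite{HLO} and is verified there in several cases.

\begin{remark}\label{r:OB}
Theorem 3.2 of \cite{OB} (we refer to the arXiv version) concerns the superposed diagrams of the $M$-components. Its statement needs two amendments. First, the configurations behind Theorem \ref{t:geom}(c) can be scaled to be $1$-connected, so the random part is not always Poisson there either. Second, the deterministic part is given as $\Delta_{k,p-1}\cap\{x\le b_{k,p-1}\}$, where $b_{k,m}$ is the largest birth time of a $1$-connected set of $m$ points. This triangle can be too large. For example, $b_{1,3}=\sqrt2$, but a triple with ratio close to $\pi_{1,3}$ is nearly equilateral. If it is $1$-connected, its birth time is at most $1+o(1)$. For the actual diagram $D_n$ the second difficulty disappears, and the whole cone is filled.
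\end{remark}

\begin{example}
Let $f(z)=C/(1+\|z\|^\alpha)$, $k=1$, $M=1$ and $R=n^\theta$, and put $\theta_m=m/(\alpha m-d)$. The limit is $\Delta$ for $0\le\theta\le1/\alpha$. For $p\ge3$ and $\theta_p<\theta<\theta_{p-1}$ it is the cone $\{x\le y\le x/\sin(\pi/(p-1))\}$. At $\theta=\theta_p$, a Poisson process is added to this cone.
\end{example}

For $F\subset\Delta$ let $\Lambda(F)=\sup\{y-x:(x,y)\in F\}$ be the maximal lifespan.

\begin{corollary}\label{c:RV}
For type $(p,\tau)$ in Theorem \ref{t:RV}(i), and every $t>0$,
\[
\Lambda(D_n\cap\{x\le t\})\Rightarrow\Lambda(\Xi_p(\tau)\cap\{x\le t\}).
\]
For the whole sample, $\Lambda(\Dgm(\Pn))/\rho_n\Rightarrow\Lambda(\Dgm(Z_0))$.
\end{corollary}

\section{Exponentially decaying tails case}\label{s:light}

Let $K$ be a convex body with the origin in its interior, scaled so that $\max_{z\in K}\|z\|=1$. Assume that its gauge $q(z)=\inf\{t>0:z\in tK\}$ is $C^2$ away from the origin. We consider densities $f(z)=f_0(q(z))$ such that, as $r\to\infty$,
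\begin{equation}\label{e:G}
\frac{f_0(r+a(r)u)}{f_0(r)}\to e^{-u}\ \text{ locally uniformly in }u\in\R,\qquad a'(r)\to0,
\end{equation}
for some positive $C^1$ function $a$ on $[1,\infty)$. This class contains the von Mises densities of \cite{OB}, for which $K$ is the unit ball. In this section $L_R=\{q\ge R\}$. With this change, $D_n$ and the types are defined as before.

Let $\nu$ be the law of $U/q(U)$ for $U$ uniform on $K$. For $\gamma\ge0$, and with $v_0=0$, put
\[
w_{m,\gamma}(\bv)=\int_{\partial K}\exp\Big(-\gamma\sum_{i=0}^{m-1}\max_{0\le j<m}\langle\nabla q(\theta),v_i-v_j\rangle\Big)\,\nu(d\theta).
\]

\begin{theorem}\label{t:cut}
Assume \eqref{e:G}, $R\to\infty$ and $M/a(R)\to\gamma\in[0,\infty)$. If $nM^df_0(R)\to0$, then $D_n\Rightarrow\Xi_p(\tau w_{p,\gamma})$ for type $(p,\tau)$, and $D_n\Rightarrow\Delta$ for type $\infty$. If $nM^df_0(R)$ is bounded away from $0$ and $\infty$, then $D_n\Rightarrow\Delta$.
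\end{theorem}

We now remove the cut-off and allow $M$ to be much larger than $a$. Suppose that $f_0$ is positive and continuous on $[0,\infty)$, and that
\begin{equation}\label{e:E}
a'(r)\ell(r)\to0,\qquad\text{where }\ \ell(r)=\log\big(r/a(r)\big).
\end{equation}
This holds, for instance, for $f_0(r)=Ce^{-cr^\sigma}$ with any $\sigma>0$. In this section we define $\rho_n\ge1$ and the \emph{critical scale} $M_n^*$ by
\[
n\,a(\rho_n)^df_0(\rho_n)=1,\qquad M_n^*=(d-1)\,a(\rho_n)\,\ell(\rho_n).
\]
Let $H=\{z\in\R^d:z_d\le0\}$, and let $h(z)=\dist(z,H)$ be the height above $H$. The \emph{limit shape} is
\[
\Sigma_k=\text{closure of }\ \bigcup\Big\{\Dgm(H\cup\Y):\ \Y\text{ finite},\ \sum_{v\in\Y}h(v)\le1\Big\}.
\]
It does not depend on $f$. It is star-shaped about the origin, and $\Sigma_k\setminus\Delta_0\subset[0,1]^2$ by Lemma \ref{l:core}(a). Placing a set with a $k$-cycle far above $H$ and shrinking the picture shows that $\Lambda(\Sigma_k)>0$.

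\begin{theorem}\label{t:whole}
Under these assumptions, let $R=0$.
\begin{enumerate}
\item[(i)] If $nM^d\to0$, then $D_n\Rightarrow\Xi_p(\tau)$ for type $(p,\tau)$, and $D_n\Rightarrow\Delta$ for type $\infty$.
\item[(ii)] If $\liminf nM^d>0$ and $M/M_n^*\to0$, then $D_n\Rightarrow\Delta$.
\item[(iii)] If $M/M_n^*\to s\in(0,\infty]$, then $d_H(D_n,s^{-1}\Sigma_k)\to0$ in probability. For $s=\infty$ the limit is $\Delta_0$.
\end{enumerate}
\end{theorem}

Convergence in $d_H$ controls all lifespans at once. Let $r_n^{\mathrm c}$ be the infimum of the radii $r$ such that the union of balls $\Pn^t$ is contractible for every $t\ge r$.

\begin{corollary}\label{c:whole}
Under the assumptions of Theorem \ref{t:whole}, in probability,
\[
\frac{\Lambda(\Dgm(\Pn))}{M_n^*}\to\Lambda(\Sigma_k),\qquad \frac{r_n^{\mathrm c}}{M_n^*}\to\frac12 .
\]
In every dimension $d\ge2$,
\[
\Lambda(\Sigma_1)=\frac1{8+2\sqrt3}.
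\]
\end{corollary}

\begin{example}
Consider a centered Gaussian law whose covariance matrix $\Gamma$ is nonsingular and has largest eigenvalue $\sigma^2$. Then $q(z)=\sigma\|\Gamma^{-1/2}z\|$, $a(r)=\sigma^2/r$ and $\rho_n\sim\sigma\sqrt{2\log n}$. Hence
\[
M_n^*\sim(d-1)\,\sigma\,\frac{\log\log n}{\sqrt{2\log n}},
\]
which gives the formula in the abstract. For $f_0(r)=Ce^{-r}$ we get $M_n^*\sim(d-1)\log\log n$. For $f_0(r)=Ce^{-r\log(1+r)}$ we get $M_n^*\to d-1$. The last tail is superexponential, yet the unscaled diagram converges to the nontrivial set $(d-1)\Sigma_k$. Crackle at a fixed radius therefore persists beyond exponential tails.
\end{example}

\begin{remark}
Theorem \ref{t:whole}(iii) and Corollary \ref{c:whole} also hold for $n$ iid points, as explained after the proof of the theorem. Three questions are not settled here: the limits for light tails with a cut-off outside the range of Theorem \ref{t:cut}, the Poisson property in the cases not listed in Theorem \ref{t:geom}, and a closed form for $\Lambda(\Sigma_k)$ when $k\ge2$.
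\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Some notation and general lemmas}
Let $\X_n=M^{-1}(\Pn\cap L_R)$. This is a Poisson process with intensity
\[
g_n(z)=nM^df(Mz)\one\{Mz\in L_R\}.
\]
We have $D_n=\Dgm(\X_n)$ and $\tau_m(n)=\int g_n^m$. Define
\[
W_{n,m}(\bv)=\frac1{\tau_m(n)}\int g_n(z)\prod_{i=1}^{m-1}g_n(z+v_i)\,dz .
\]
H\"older's inequality gives $W_{n,m}\le1$. The letters $c$ and $C^*$ denote positive constants independent of $n$, and ``whp'' means with probability tending to one. We use Potter's bounds and Karamata's theorem as stated in \cite[Section 1.5]{BGT}.

\begin{lemma}\label{l:real}
If $1<y/x<\pi_{k,m}$, then $(x,y)\in\Dgm(\Y)$ for some $\Y$ with $k+2\le|\Y|\le m$.
\end{lemma}

\begin{proof}
Take $j\le m$ points having a pair of ratio greater than $y/x$. Since $d\ge2$, we can move them to a collinear position while keeping them distinct. Along the way births are bounded away from zero, so by \eqref{e:stab} the largest ratio varies continuously. It equals $1$ at the end, and hence equals $y/x$ at some time. Rescale that configuration.
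\end{proof}

The next lemma finds an isolated copy of a given configuration in the sample. The same idea is used in \cite{HST} to identify the support of a limiting diagram.

\begin{lemma}\label{l:plant}
{\rm(a)} Let $\Y$ be finite. Suppose that for every $\eps>0$ and every large $A$ there are closed sets $Q_n$ such that $g_n\le C^*$ on $Q_n^A$ for large $n$, and
\begin{equation}\label{e:plant}
\int_{Q_n}\prod_{v\in\Y}\Big(\int_{B(z+v;\eps)}g_n\Big)\,dz\to\infty .
\end{equation}
Then $\dist(\zeta,D_n)\to0$ in probability for every $\zeta\in\Dgm(\Y)$.

{\rm(b)} Suppose that for every $A$ there are closed sets $Q_n$ and numbers $l_n>0$ such that $l_n\le g_n\le C^*$ on $Q_n^A$ for large $n$, and $l_n^m\vol(Q_n)\to\infty$ for all $m$. Then $D_n\Rightarrow\Delta$.
\end{lemma}

\begin{proof}
(a) Let $\zeta=(x,y)$. Take $\eps$ so small that the balls $B(v;\eps)$ are disjoint. Take $T>y+\eps$ and $A>\max_{v\in\Y}\|v\|+\eps+2T$. Averaging over the translates of the lattice $3A\mathbb Z^d$, we find a translate $\mathcal L_n$ such that the sum of the integrand in \eqref{e:plant} over $\mathcal L_n\cap Q_n$ tends to infinity.

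For $z\in\mathcal L_n\cap Q_n$, consider the event that $\X_n$ has exactly one point in each $B(z+v;\eps)$ and no other point in $B(z;A)$. These events are independent, and each has probability at least $c$ times the integrand. So whp one of them occurs. The points involved then form a union of $T$-clusters, and \eqref{e:stab} and \eqref{e:local} give $\dist(\zeta,D_n)\le\eps$.

(b) Part (a) applies to every $\Y$. The pairs obtained are dense in $\Delta$ by Lemma \ref{l:real}. Apply (a) to a finite net of each $\Delta^T$.
\end{proof}

We use the following consequence of \cite[Theorem 3.1]{DST}. Let $\X$ be a Poisson process on $\R^d$ with finite intensity measure $\mu$. Let $\mathcal D\subset(\R^d)^p$ be measurable and symmetric, and let $F$ be a symmetric measurable map from $\mathcal D$ to a compact metric space. Let $\xi$ be the point process of the values of $F$ on the $p$-subsets of $\X$ that lie in $\mathcal D$. Then the total variation distance between the law of $\xi$ and that of a Poisson process with finite intensity measure $\mu'$ is at most
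\begin{equation}\label{e:DST}
d_{\rm TV}(\E\xi,\mu')+C_p\max_{1\le j<p}\int\Big(\int\one_{\mathcal D}\,d\mu^{p-j}\Big)^2d\mu^j .
\end{equation}

\begin{lemma}\label{l:sparse}
Suppose that $\sup g_n\to0$, and that $W_{n,m}\to w_m>0$ pointwise for every $m\ge2$. Then $D_n\Rightarrow\Xi_p(\tau w_p)$ for type $(p,\tau)$, and $D_n\Rightarrow\Delta$ for type $\infty$.
\end{lemma}

\begin{proof}
\textbf{Part I: the cone.} Let $\Y=\{v_1,\dots,v_m\}$ and suppose that $\tau_m(n)\to\infty$. With $Q_n=\R^d$, the integral in \eqref{e:plant} is
\[
\tau_m(n)\int_{\prod_iB(v_i;\eps)}W_{n,m}(u_2-u_1,\dots,u_m-u_1)\,du_1\cdots du_m .
\]
It diverges by Fatou's lemma. Lemmas \ref{l:real} and \ref{l:plant}(a) now settle type $\infty$. For type $(p,\tau)$ they give, for every $T$,
\begin{equation}\label{e:fill}
\sup\{\dist(\zeta,D_n):\zeta\in\Delta_{k,p-1}\cap\Delta^T\}\to0\quad\text{in probability}.
\end{equation}

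\textbf{Part II: the random part.} Fix $T$. Since $W_{n,m}\le1$, the integral of $\prod_{i=1}^m g_n(z_i)$ over the $T$-connected $m$-tuples is at most $C^*\tau_m(n)$. For $m>p$ we have
\begin{equation}\label{e:big}
\tau_m(n)\le(\sup g_n)^{m-p}\tau_p(n)\to0 .
\end{equation}
By the Mecke formula, whp there is no $T$-connected set of $p+1$ points. Then every $T$-cluster has at most $p$ points, and every $T$-connected $p$-set is a $T$-cluster.

Apply \eqref{e:DST} with $\mathcal D$ the set of $T$-connected $p$-tuples and $F=\Dgm$. The measure $\E\xi$ is the image of
\[
\frac{\tau_p(n)}{p!}\,W_{n,p}(\bv)\,\one\{(0,\bv)\in\mathcal D\}\,d\bv
\]
under $\bv\mapsto\Dgm(\{0,v_1,\dots,v_{p-1}\})$. By bounded convergence, it converges in total variation to the analogous measure with $\tau w_p$ in place of $\tau_p(n)W_{n,p}$. The $j$th integral in \eqref{e:DST} runs over $T$-connected $(2p-j)$-tuples, so it tends to zero by \eqref{e:big}. In view of \eqref{e:local}, there are couplings under which whp
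\begin{equation}\label{e:couple}
(D_n\cup\Delta_{k,p-1})\cap\Delta^T=\Xi_p(\tau w_p)\cap\Delta^T .
\end{equation}
As $T$ is arbitrary, \eqref{e:fill} and \eqref{e:couple} prove the lemma.
\end{proof}

\subsection{Regularly varying tails}

\begin{proof}[Proof of Theorem \ref{t:RV}]
We first note that
\begin{equation}\label{e:small}
M=o(\rho_n),\quad r_n\ge1,\quad nM^dV(r_n)=O(1)\quad\Longrightarrow\quad M=o(r_n).
\end{equation}
Otherwise $r_n=O(M)=o(\rho_n)$ along a subsequence. Potter's bounds would then give $nr_n^dV(r_n)\to\infty$, contradicting the third hypothesis.

(i) Put $R'=R\vee1$. Potter's bounds give $\sup g_n\le C^*\lambda_n\to0$, and \eqref{e:small} gives $M/R'\to0$. Passing to subsequences, we may assume that $R$ converges in $[0,\infty]$. The functions
\[
\phi_n(z)=f(R'z)\one\{\|R'z\|\ge R\}/V(R')
\]
then converge in every $L^m$, $1\le m<\infty$, to a nonzero function. For $R\to\infty$ this follows from Potter's bounds and dominated convergence. Otherwise it follows from the continuity of dilations in $L^m$. Translations are also continuous in $L^m$, so
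\[
W_{n,m}(\bv)=\frac{\int\phi_n(z)\prod_i\phi_n(z+Mv_i/R')\,dz}{\int\phi_n^m}\to1 .
\]
Now apply Lemma \ref{l:sparse}.

(ii) Choose a closed ball $B_0\subset L_1$ on which $\varphi>0$. There is $r_0\ge1$ such that $c\le f(rz)/V(r)\le C^*$ for $z\in B_0$ and $r\ge r_0$. Since $\liminf\lambda_n>0$, and $V$ is continuous and tends to zero, there are $r_n\ge R\vee r_0$ with $c\le nM^dV(r_n)\le1$. Thus $c\le g_n\le C^*$ on the ball $(r_n/M)B_0$, whose radius diverges by \eqref{e:small}. Apply Lemma \ref{l:plant}(b) to the concentric ball of half the radius.

(iii) The intensity $n\rho_n^df(\rho_nz)$ of $\rho_n^{-1}\Pn$ converges to $\varphi$ in $L^1(L_\eps)$ for every $\eps>0$. If $u\in(0,\infty]$, it follows that $\rho_n^{-1}(\Pn\cap L_R)$ converges to $Z_u$ in total variation. If $u=0$, the two sets can be coupled so that whp they agree on $L_\eps$ and both meet $B(0;\eps)$. They are then within Hausdorff distance $2\eps$. Use \eqref{e:stab} and multiply by $\rho_n/M$, noting that $\Dgm(Z_u)\setminus\Delta_0$ is bounded.
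\end{proof}

\begin{proof}[Proof of Corollary \ref{c:RV}]
Take $T=2pt$ in \eqref{e:couple}. Whp all $T$-clusters have at most $p$ points, so all pairs of $D_n$ with $x\le t$ lie in $\Delta^T$. The same holds for $\Xi_p(\tau)$. The first claim follows from \eqref{e:couple}, and from \eqref{e:fill} applied to points of the cone with $x<t$. The second follows from Theorem \ref{t:RV}(iii), since $\Lambda$ is $2$-Lipschitz for $d_H$.
\end{proof}

\begin{lemma}\label{l:polygon}
A closed polygon in $\R^d$ with $m\ge3$ edges, each of length at most $2x$, is null-homotopic in the union of the balls of radius $x/\sin(\pi/m)$ about its vertices.
\end{lemma}

\begin{proof}
By Reshetnyak's majorization theorem \cite{Res}, there is a convex planar polygonal region $Q$, possibly degenerate, with the same side lengths, and a $1$-Lipschitz map $Q\to\R^d$ taking each side isometrically to the corresponding edge. Every $z\in Q$ other than a vertex sees some side $[u,u']$ at an angle $\phi\ge2\pi/m$. The law of cosines gives
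\[
4x^2\ge\|u-u'\|^2\ge4\|u-z\|\,\|u'-z\|\sin^2(\phi/2).
\]
So $z$ is within $x/\sin(\pi/m)$ of a vertex, and the same is true of its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:geom}]
The minimax theorem gives the standard formula
\begin{equation}\label{e:rad}
\rad(\{v_i\})^2=\max_\mu\Big(\sum_i\mu_i\|v_i\|^2-\Big\|\sum_i\mu_iv_i\Big\|^2\Big)=\max_\mu\sum_{i<j}\mu_i\mu_j\|v_i-v_j\|^2,
\end{equation}
where $\mu$ runs over probability vectors. In particular, a regular simplex with $j$ vertices and unit edges has radius $r_j$, where $r_j^2=(j-1)/(2j)$.

(a) The first homology of a \v{C}ech complex is generated by the simple cycles of its graph. So Lemma \ref{l:polygon} gives $\pi_{1,m}\le1/\sin(\pi/m)$, and the regular $m$-gon attains this value.

On $k+2$ points, the only $k$-cycle up to scalars is the boundary of the simplex. It appears at the largest radius of a facet and dies at the radius of the simplex. Let the smallest enclosing ball be $B(0;1)$. Then $\sum\mu_iv_i=0$ for a probability vector $\mu$ supported on points of norm one. Delete a point with $\mu_j\le1/(k+2)$ and renormalize $\mu$. By \eqref{e:rad}, the remaining facet has squared radius at least
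\[
1-\mu_j^2/(1-\mu_j)^2\ge1-(k+1)^{-2}.
\]
Hence $\pi_{k,k+2}\le(k+1)/\sqrt{k(k+2)}=r_{k+2}/r_{k+1}$. The regular simplex gives equality.

(b) By the mapping theorem for Poisson processes, it suffices to show that a set $\Y$ of $p$ points has at most one pair outside $\Delta_{k,p-1}$. We have just seen this for $p=k+2$.

Let $k=1$ and $p\ge4$, and let $(x,y)$ be such a pair. The cycle space of the graph at radius $x$ is spanned by induced cycles. By Lemma \ref{l:polygon}, those of length less than $p$ are boundaries at radius $\pi_{1,p-1}x<y$. So the graph has an induced cycle of length $p$, and must equal that cycle. Its cycle space has dimension one, so only one class is born up to time $x$. If there were two such pairs, this argument applied to the later birth would give a contradiction.

Let $k=d-1$ and $\pi_*:=\pi_{k,p-1}\ge\sqrt2$. We first claim that
\begin{equation}\label{e:caps}
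\text{if $p-1$ caps of angular radius $\theta<\pi/2$ cover $S^{d-1}$, then }\pi_*\ge1/\sin\theta .
\end{equation}
Indeed, the balls of radius $\sin\theta$ about the centers of the caps cover the sphere of radius $\cos\theta$. This sphere is not a boundary until the origin is covered, at radius one.

Suppose that $\Y$ has two distinct pairs $(x_i,y_i)$ with $y_i>\pi_*x_i$. Order them so that $y_1\ge y_2$, with $x_1<x_2$ if $y_1=y_2$. Put $s_1=x_1\vee x_2$ and $s_2=x_2$, so that $y_i>\pi_*s_i$. By Alexander duality, the bounded components of $\R^d\setminus\Y^s$ correspond to the pairs with $x\le s<y$, counted with multiplicity, and $y$ is the maximum of $\dist(\cdot,\Y)$ on the component. Choose $z_i$ attaining the maximum $y_i$ in such a component for $s=s_i$, using different components if $s_1=s_2$. If $s_1>s_2$, then $y_1>y_2$. In both cases $z_1$ lies outside the component of $z_2$, so the segment $[z_1,z_2]$ meets $B(v;s_2)$ for some $v\in\Y$.

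Let $e$ be the unit vector from $z_1$ towards $z_2$. Since $\|v-z_i\|\ge y_i>\sqrt2s_i$, we have
\[
\langle v-z_1,e\rangle>s_1,\qquad\langle z_2-v,e\rangle>s_2 .
\]
A ray from $z_1$ in a direction $u$ with $\langle u,e\rangle\le0$ meets some ball $B(v';s_1)$, $v'\in\Y$. Necessarily $\langle v',e\rangle<\langle v,e\rangle$, and the angle between $u$ and $v'-z_1$ is at most $\arcsin(s_1/y_1)$. Likewise, every $u$ with $\langle u,e\rangle\ge0$ is within angle $\arcsin(s_2/y_2)$ of some $v'-z_2$ with $\langle v',e\rangle>\langle v,e\rangle$. Each point of $\Y\setminus\{v\}$ thus supplies at most one cap, and these caps cover the sphere. By \eqref{e:caps}, $\pi_*\ge\min_iy_i/s_i>\pi_*$, a contradiction.

(c) Since $k+3\ge6$, we can split $\{1,\dots,k+3\}$ into groups $A_1,A_2,A_3$ of size at least two. Put $e_{ij}=-1$ between $A_1$ and $A_2$, and $e_{ij}=-2$ between $A_3$ and the other groups. Within each group, let $e_{ij}$ be the positive constant for which $\sum_{j\ne i}e_{ij}=0$. For small $\eps>0$ there is a simplex in $\R^{k+2}\subset\R^d$ with $\|v_i-v_j\|^2=1+\eps e_{ij}$. At $\eps=0$ the unique maximizer in \eqref{e:rad} is uniform, so a face $\sigma$ with $m$ vertices satisfies
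\[
\rad(\sigma)^2=r_m^2+\frac{\eps}{m^2}\sum_{\{i,j\}\subset\sigma}e_{ij}+o(\eps).
\]
The row sums vanish. Hence every $(k+1)$-face has squared radius $r_{k+2}^2+o(\eps)$, and the $k$-face $\sigma_{ij}$ omitting $i$ and $j$ has squared radius $r_{k+1}^2+\eps e_{ij}/(k+1)^2+o(\eps)$.

Every $k$-cycle of the full simplex has the form $\partial\sum_ic_i\sigma_i$, where $\sigma_i$ is the facet omitting $i$, with the boundary orientation. Its coefficient on $\sigma_{ij}$ is $\pm(c_i-c_j)$. Join $i$ and $j$ whenever $\sigma_{ij}$ has not yet entered the filtration. The dimension of the space of $k$-cycles is then one less than the number of components of this graph. It becomes one when the faces with $e_{ij}=-2$ have entered, and two when those with $e_{ij}=-1$ have entered. No class dies before $r_{k+2}+o(\eps)$. For small $\eps$ we therefore get two distinct pairs with ratio greater than $r_{k+2}/r_{k+1}=\pi_{k,k+2}$.

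Let $U_1,U_2$ be disjoint bounded open neighborhoods of these pairs that avoid $\Delta_{k,k+2}$. Let $E_i$ be the set of $\bv$ whose diagram in \eqref{e:Xi} meets $U_i$, and let $\mu$ be the intensity measure of $\eta$. Then $\mu(E_i)<\infty$ by \eqref{e:local}, and $\mu(E_1\cap E_2)>0$ by \eqref{e:stab}. The probability that $\Pi$ misses both sets is $e^{-\mu(E_1\cup E_2)}$, which exceeds $e^{-\mu(E_1)}e^{-\mu(E_2)}$.
\end{proof}

\subsection{Exponentially decaying tails}
Put $\psi(r)=\int_1^rdt/a(t)$ and $b(r)=a(r)\ell(r)$.

\begin{lemma}\label{l:tail}
Assume \eqref{e:G}. Then $a(r)^df_0(r)\to0$, and there is $r_0$ such that for $r_0\le r\le r'$,
\begin{equation}\label{e:potter}
c\,e^{-2(\psi(r')-\psi(r))}\le\frac{f_0(r')}{f_0(r)}\le C^*,\qquad\frac{a(r')^df_0(r')}{a(r)^df_0(r)}\le C^* .
\end{equation}
For $m\ge1$, as $r\to\infty$,
\begin{equation}\label{e:karamata}
\int_{\{q\ge r\}}f^m\sim\frac{d\vol(K)}m\,r^{d-1}a(r)f_0(r)^m .
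\end{equation}
If \eqref{e:E} holds too, then, locally uniformly in $u$,
\begin{equation}\label{e:long}
\begin{gathered}
a(r+ub(r))\sim a(r),\qquad b(r+ub(r))\sim b(r),\\
f_0(r+ub(r))=f_0(r)e^{-(u+o(1))\ell(r)} .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $a'\to0$, we have $a(r)=o(r)$, $\psi(r)\to\infty$, and $\psi(r+a(r)u)-\psi(r)\to u$ locally uniformly. Thus \eqref{e:G} says that $f_0$ is a regularly varying function of $e^\psi$ with index $-1$. Both $r$ and $a(r)$ are slowly varying functions of $e^\psi$, because the derivatives of their logarithms with respect to $\psi$ are $a/r$ and $a'$. Potter's bounds give the first assertions. Karamata's theorem, applied to $d\vol(K)\int_r^\infty t^{d-1}f_0(t)^mdt$ in the variable $e^\psi$, gives \eqref{e:karamata}.

Under \eqref{e:E} we have $b'=a'\ell+a/r-a'\to0$, which gives the claim for $b$. The claim for $a$ follows from $(\log a)'=a'\ell/b=o(1/b)$. Hence $\psi(r+ub(r))-\psi(r)=(u+o(1))\ell(r)$, and Potter's bounds give the claim for $f_0$.
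\end{proof}

\begin{lemma}\label{l:shell}
Assume \eqref{e:G}. Let $r_n\ge R$ tend to infinity, with $c\le nM^df_0(r_n)\le C^*$. Suppose either that $M=O(a(r_n))$, or that \eqref{e:E} holds and $M=o(b(r_n))$. Then $D_n\Rightarrow\Delta$.
\end{lemma}

\begin{proof}
Given $A$, let $A'$ be $A$ times the Lipschitz constant of $q$. Put
\[
Q_n=\{z:A'\le q(z)-r_n/M\le A'+1\}.
\]
Then $\vol(Q_n)\ge c(r_n/M)^{d-1}$. On $Q_n^A$ we have $r_n\le Mq\le r_n+C^*M$, and in both cases $a\sim a(r_n)$ on this interval. So \eqref{e:potter} gives $l_n\le g_n\le C^*$ on $Q_n^A$, with $l_n=c\exp(-C^*M/a(r_n))$. In the first case $l_n\ge c$ and $r_n/M\to\infty$. In the second, $l_n=e^{-o(\ell(r_n))}$ and $r_n/M\ge e^{\ell(r_n)}/\ell(r_n)$. Lemma \ref{l:plant}(b) applies in both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cut}]
The last claim is Lemma \ref{l:shell} with $r_n=R$. For the others, $\sup g_n\to0$ by \eqref{e:potter}. By Lemma \ref{l:sparse}, it remains to show that $W_{n,m}\to w_{m,\gamma}$.

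Let $Y$ have density $g_n^m/\tau_m(n)$. Then
\[
W_{n,m}(\bv)=\E\prod_{i=1}^{m-1}\frac{g_n(Y+v_i)}{g_n(Y)} .
\]
Write $MY=(R+a(R)E_n)\Theta$ with $\Theta\in\partial K$. Here $\Theta$ has law $\nu$ and is independent of $E_n$, and $\PP(E_n>u)\to e^{-mu}$ by \eqref{e:karamata}. Put $\xi_i=\langle\nabla q(\Theta),v_i\rangle$. Taylor's formula gives
\[
q(MY+Mv_i)=R+a(R)\big(E_n+\gamma\xi_i+o(1)\big).
\]
On $\{E_n\le u\}$, the $i$th ratio is therefore $(e^{-\gamma\xi_i}+o(1))\one\{E_n+\gamma\xi_i+o(1)\ge0\}$. By H\"older's inequality, the event $\{E_n>u\}$ contributes at most $\PP(E_n>u)^{1/m}$ to the expectation. Letting $n\to\infty$ and then $u\to\infty$, we obtain
\[
W_{n,m}(\bv)\to\E\exp\Big(-\gamma\sum_{i=0}^{m-1}\xi_i+m\gamma\min_{0\le j<m}\xi_j\Big)=w_{m,\gamma}(\bv).\qedhere
\]
\end{proof}

At the critical scale we will replace the bulk of the sample by a convex body. For $z\in\partial(SK)$, let $H_z=\{v:\langle\nabla q(z),v-z\rangle\le0\}$ be the supporting half-space. The Hessian of $q$ is homogeneous of degree $-1$. So for fixed $A$ and $S\to\infty$,
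\begin{equation}\label{e:taylor}
q(v)-S=\langle\nabla q(z),v-z\rangle+O(1/S)
\end{equation}
uniformly in $z\in\partial(SK)$ and $v\in B(z;A)$. Comparing $v$ with $Sv/q(v)$ and using $K\subset B(0;1)$, we also have
\begin{equation}\label{e:heights}
\dist(v,H_z)\le\dist(v,SK)\le(q(v)-S)_+ .
\end{equation}

\begin{lemma}\label{l:core}
{\rm(a)} If $C$ is nonempty, closed and convex, and $\Y\subset C^r$, then $(C\cup\Y)^t$ is contractible for all $t\ge r$.

{\rm(b)} For fixed $A$, uniformly in $z\in\partial(SK)$ and finite $\Y\subset B(z;A)$,
\[
d_H\big(\Dgm(SK\cup\Y),\Dgm(H_z\cup\Y)\big)=O(1/S).
\]
\end{lemma}

\begin{proof}
(a) The nearest-point projection onto $C^t$ is $1$-Lipschitz and fixes $\Y$. It therefore maps each ball $B(v;t)$, $v\in\Y$, into itself. The straight-line homotopy retracts the union onto $C^t$.

(b) For a nonempty $\sigma\subset\Y$, the simplex formed by $\sigma$ and the vertex $C$ enters the nerve at
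\[
\min_u\max\Big\{\dist(u,C),\max_{v\in\sigma}\|u-v\|\Big\}.
\]
For $C=SK$ and for $C=H_z$, the choice $u=z$ shows that this is at most $A$. So the minimum is attained in $B(z;2A)$. On that ball the two distance functions differ by $O(1/S)$, by \eqref{e:taylor} and \eqref{e:heights} applied to the projection of $u$ onto $H_z$. All other entry times agree, and stability finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:whole}]
(i) Here $f$ is bounded and $M\to0$. Continuity of translations in $L^m$ gives $W_{n,m}\to1$, and Lemma \ref{l:sparse} applies.

(ii) We argue along subsequences. If $nM^d$ is bounded, use Lemma \ref{l:plant}(b) with $Q_n=B(0;1/M)$. If $nM^d\to\infty$, choose $r_n\to\infty$ with $nM^df_0(r_n)=1$. By Lemma \ref{l:shell}, it suffices to prove that $M=o(b(r_n))$.

Suppose instead that $M\ge cb(r_n)$ along a subsequence. Then $na(r_n)^df_0(r_n)\to0$, so eventually $r_n>\rho_n$ by \eqref{e:potter}. On the other hand, $M=o(b(\rho_n))$ and \eqref{e:long} give $nM^df_0(\rho_n+b(\rho_n))\to0$, so eventually $r_n<\rho_n+b(\rho_n)$. Hence $b(r_n)\sim b(\rho_n)$, which contradicts $M=o(b(\rho_n))$.

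(iii) Since $\Sigma_k\setminus\Delta_0$ is bounded, it is enough to take $M=M_n^*$. Put
\[
S=\rho_n/M,\qquad N=S^{d-1},\qquad C_n=SK,\qquad h_n(z)=q(z)-S .
\]
Then $S\to\infty$ and $\log N\sim(d-1)\ell(\rho_n)$. Also $g_n=nM^df_0(\rho_n+Mh_n)$, and $nM^df_0(\rho_n)=N^{o(1)}$. By \eqref{e:long},
\begin{equation}\label{e:rate}
g_n(z)=N^{-h_n(z)+o(1)}\quad\text{uniformly for bounded }h_n(z).
\end{equation}
Fix a small $\eps>0$, and let $\Z_n=\X_n\cap\{h_n>\eps\}$.

\textbf{Part I: the bulk.} By \eqref{e:karamata} and \eqref{e:rate}, the expected number of points with $h_n>2$ is at most $N^{-1+o(1)}$. So whp there are none.

By \eqref{e:rate}, \eqref{e:potter} and the positivity and continuity of $f_0$, we have $g_n\ge N^{\eps/8}$ on $\{h_n\le-\eps/4\}$ for large $n$. Cover $(S-\eps/2)K$ by $O(S^d)$ cubes of a fixed size, so small that they lie in this set and have diameter at most $\eps/2$. The probability that one of them contains no point is at most $C^*S^d\exp(-cN^{\eps/8})\to0$. Together with \eqref{e:heights}, this shows that whp
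\begin{equation}\label{e:bulk}
C_n\subset\X_n^\eps,\qquad\X_n\setminus\Z_n\subset C_n^\eps,\qquad\Z_n\subset C_n^2 .
\end{equation}
Then $d_H(\X_n,C_n\cup\Z_n)\le\eps$. By \eqref{e:stab}, \eqref{e:local} and Lemma \ref{l:core}(a), whp
\begin{equation}\label{e:reduce}
d_H\Big(D_n,\ \Delta_0\cup\bigcup_{\Y\text{ a $3$-cluster of }\Z_n}\Dgm(C_n\cup\Y)\Big)\le\eps .
\end{equation}

\textbf{Part II: no pair lies far from $\Sigma_k$.} The shell $\{\eps<h_n\le2\}$ has volume $O(N)$. Fix $m$, and count the $3$-connected $m$-subsets of $\X_n$ in this shell on which $h_n$ sums to more than $1+\eps$. By \eqref{e:rate} and the Mecke formula, their expected number is at most $N^{-\eps+o(1)}$. Use this for all $m\le m_0$, where $m_0\eps>1+\eps$. It follows that whp every $3$-cluster $\Y$ of $\Z_n$ has fewer than $m_0$ points and satisfies
\begin{equation}\label{e:budget}
\sum_{v\in\Y}h_n(v)\le1+\eps .
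\end{equation}
Such a cluster lies in $B(z;6m_0+2)$ for some $z\in\partial C_n$. By \eqref{e:heights}, $\Dgm(H_z\cup\Y)\subset(1+\eps)\Sigma_k$. Lemma \ref{l:core}(b) and \eqref{e:reduce} show that whp every point of $D_n$ is within $3\eps$ of $\Sigma_k$.

\textbf{Part III: all of $\Sigma_k$ is approached.} Let $\Y$ be a finite set with positive heights whose sum is less than one. By scaling, the pairs of the sets $H\cup\Y$ of this kind are dense in $\Sigma_k$. Take $\eps$ so small that the balls $B(v;\eps)$, $v\in\Y$, are disjoint, all heights exceed $2\eps$, and
\[
\delta:=1-(1+\eps)\sum_{v\in\Y}(h(v)+\eps)>0 .
\]
Take $A>\max_{v\in\Y}\|v\|+\eps+6$.

Let $\theta_0\in\partial K$ have norm one. The function $q-\|\cdot\|$ is nonnegative and vanishes at $\theta_0$, so $\|\nabla q(\theta_0)\|=1$. Using a neighborhood of $\theta_0$ in $\partial K$, we can choose at least $cN$ points $z_j\in\partial C_n$, at mutual distances greater than $2A$, with $\|\nabla q(z_j)\|\le1+\eps$. Let $\Y_j$ be the image of $\Y$ under an isometry taking $0$ to $z_j$ and $H$ to $H_{z_j}$.

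Let $E_j$ be the event that $\Z_n$ has exactly one point in each $\eps$-ball about a point of $\Y_j$, and no other point in $B(z_j;A)$. On the ball corresponding to $v\in\Y$, \eqref{e:taylor} and \eqref{e:heights} give
\[
\eps<h_n\le(1+\eps)(h(v)+\eps)+o(1).
\]
The expected number of points of $\Z_n$ in $B(z_j;A)$ tends to zero uniformly in $j$. Hence $\PP(E_j)\ge N^{-1+\delta+o(1)}$ by \eqref{e:rate}. The $E_j$ are independent, so whp one of them occurs, and its points form a union of $3$-clusters of $\Z_n$. By \eqref{e:reduce}, \eqref{e:stab} and Lemma \ref{l:core}, whp every point of $\Dgm(H\cup\Y)$ is within $3\eps$ of $D_n$. Applying this to a finite net of the bounded set $\Sigma_k\setminus\Delta_0$ completes the proof.
\end{proof}

For $n$ iid points the estimate on empty cubes in Part I is unchanged. All other events concern the sample in $\{q>\rho_n\}$. On this set the iid and Poisson samples have total variation distance at most $\int_{\{q>\rho_n\}}f\to0$, by the Poisson approximation of the binomial law. So (iii) holds for iid samples, as does the proof of Corollary \ref{c:whole} below.

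It remains to solve the variational problem for loops.

\begin{lemma}\label{l:const}
Let $k=1$ and $\kappa=8+2\sqrt3$. For every finite $\Y$ and every $(x,y)\in\Dgm(H\cup\Y)$,
\[
\kappa\,(y-x)\le\sum_{v\in\Y}h(v).
\]
Equality holds, with $y>x$, for a set of four points.
\end{lemma}

\begin{proof}
\textbf{Part I: the extremal set.} In the $(z_1,z_d)$-plane take the points $(\pm2,2)$ and $(\pm1,2+\sqrt3)$. Their heights sum to $\kappa$. At radius $1$ they form an arch standing on $H$. The resulting loop winds around the flat $\{z_1=0,\ z_d=2\}$, which has distance $2$ from $H\cup\Y$. So there is a pair with $x\le1$ and $y\ge2$.

\textbf{Part II: bounds on the heights.} Discard the points of $\Y$ in $H$. It suffices to prove that $\sum h(v)\ge\kappa(t-x)$ whenever $x<t<y$. Rescale so that $t=1$, and write $x=\sin\beta$ with $0<\beta<\pi/2$.

Some simple cycle in the graph of the nerve at radius $x$ is not a boundary at radius $1$. It is represented by a polygon $P$ with edges of length at most $2x$, of one of two kinds. If the cycle avoids the vertex $H$, then $P$ is closed and has $m$ distinct vertices in $\Y$; here $m>\pi/\beta$ by Lemma \ref{l:polygon}. Otherwise $P$ is an \emph{arch}: a path through distinct points of $\Y$, extended at both ends by vertical edges down to $\partial H$. In this case the loop is closed inside $H$.

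Sliding $P$ vertically down to $\partial H$ moves the loop into $H$, where it contracts. So there is a point $z$ vertically below a point of $P$ with $\dist(z,H\cup\Y)>1$. Note that $z\notin P$, since $x<1$. Project the parts of $P$ inside $B(z;1)$ radially onto the boundary sphere. A chord of length $2\sin\beta'\le2\sin\beta$ gains length $2(\beta'-\sin\beta')\le2(\beta-\sin\beta)$. We obtain a curve with the same vertices, on which consecutive vertices are at most $2\beta$ apart in arc length. It avoids the interior of $B(z;1)$ and passes through a point $z'$ vertically above $z$.

For $\|u-z\|\ge1$, let $\chi(u)$ be the angle between $u-z$ and the upward vertical if $u_d\ge z_d$, and let $\chi(u)=\pi/2+z_d-u_d$ otherwise. This function is continuous and $1$-Lipschitz along the curve, and $\chi(z')=0$. Define the decreasing concave function
\[
G(s)=\begin{cases}1+\cos s,&0\le s\le\pi/2,\\ 1+\pi/2-s,&s\ge\pi/2.\end{cases}
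\]
Since $z_d>1$, we have $h(u)\ge G(\chi(u))$. So a vertex within arc length $s$ of $z'$ has height at least $G(s)$.

Let $v_1,v_2$ be the ends of the arc containing $z'$, with $v_1$ the nearer one, at arc length $\phi\in[0,\beta]$. Let $v_3,v_5$ be the next vertices beyond $v_1$, and $v_4,v_6$ the next ones beyond $v_2$. If an arch ends too soon, repeat its endpoint, which has height zero. Consecutive heights differ by at most $2\sin\beta$. Hence $h(v_i)\ge G_i$, where
\begin{gather*}
G_1=G(\phi),\quad G_2=G(2\beta-\phi),\quad G_3=G(2\beta+\phi),\quad G_4=G(4\beta-\phi),\\
G_5=G_3-2\sin\beta,\qquad G_6=G_4-2\sin\beta .
\end{gather*}
If $2\le j\le6$ and $\beta\le\pi/(j-1)$, then no point of $\Y$ is repeated among $v_1,\dots,v_j$, because $m>\pi/\beta$ in the closed case. It is therefore enough to find, for each $0\le\phi\le\beta\le\pi/2$, such a $j$ with
\[
e_j(\beta,\phi):=G_1+\dots+G_j-\kappa(1-\sin\beta)\ge0 .
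\]

\textbf{Part III: the inequality.} Each $e_j$ is concave, since $G$ is concave and $\kappa>4$. It is thus nonnegative on a convex polygon as soon as it is nonnegative at the corners. The five polygons below tile the triangle $0\le\phi\le\beta\le\pi/2$, and $\beta\le\pi/(j-1)$ on the one labeled $j$. The corners $(\beta,\phi)$ are given in degrees, and the values are rounded down.
\[
\begin{array}{c|l|l}
j&\text{corners}&\text{values of }e_j\\ \hline
2&(90,0),\ (90,90),\ (45,45)&1.42,\ 2,\ 0.05\\
3&(90,0),\ (45,45),\ (37.5,2.5),\ (37.5,0)&0.85,\ 0.27,\ 0.03,\ 0.03\\
4&(30,30),\ (45,45),\ (37.5,2.5)&0,\ 0.48,\ 0.02\\
5&(30,30),\ (37.5,2.5),\ (37.5,0),\ (25,0)&0,\ 0.02,\ 0.02,\ 0.28\\
6&(30,30),\ (25,0),\ (0,0)&0,\ 0.26,\ 0.53
\end{array}
\]
The zeros are exact: at $\beta=\phi=\pi/6$ we have $G_1=G_2=1+\sqrt3/2$, $G_3=G_4=1$ and $G_5=G_6=0$, with sum $\kappa/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:whole}]
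The first limit follows from Theorem \ref{t:whole}(iii), and the value of $\Lambda(\Sigma_1)$ from Lemma \ref{l:const}. For $r_n^{\mathrm c}$ we keep the notation of the proof of Theorem \ref{t:whole}(iii).

Apply Part III of that proof to a single point at height $1-2\eps$. Whp there is a point of $\X_n$ at distance at least $1-3\eps$ from $C_n$, with no other point of $\Z_n$ within distance $6$. By \eqref{e:bulk}, $\X_n^t$ is then disconnected for $t<1/2-2\eps$.

Conversely, assume \eqref{e:bulk} and \eqref{e:budget}. Let $z$ be a critical point of $\dist(\cdot,\X_n)$ with value $t>0$. This means that $z=\sum_i\mu_iv_i$ is a convex combination of its nearest points $v_i\in\X_n$. The vectors $v_i-z$ have equal length, so $\mu_i\le1/2$ for all $i$. By \eqref{e:bulk} and convexity,
\[
t-\eps\le\dist(z,C_n)\le\sum_i\mu_i\dist(v_i,C_n)\le2 .
\]
Hence $t\le3$, and the $v_i$ that belong to $\Z_n$ lie in a single $3$-cluster. By \eqref{e:heights} and \eqref{e:budget}, the sum above is at most $\eps+(1+\eps)/2$. So there is no critical value in $[1/2+3\eps,\infty)$. The homotopy type of $\X_n^t$ is constant on an interval without critical values \cite{Gro}, and $\X_n^t$ is contractible for large $t$. Thus whp $|r_n^{\mathrm c}/M_n^*-1/2|\le3\eps$.
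\end{proof}

\end{document}
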